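\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\inv}{^{-1}}

\begin{document}

\title{The Kirwan Map for Higgs Bundles via the Nilpotent Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected complex reductive group whose center $Z$ is disconnected, and let $C$ be a curve of genus at least two. Cliff, Nevins and Shen proved that all nontrivial characters of $\Gamma=H^1(C,\pi_0(Z))$ occur in the cohomology and the intersection cohomology of both the stack and the space of semistable $G$-Higgs bundles on $C$, and that some class pulled back from the space lies outside the image of the Kirwan map. We give a short proof of all these statements at once, without equivariant localization. The group $\Gamma$ has a free orbit on the set of irreducible components of the nilpotent cone, and the components in that orbit are covered by complete families of semistable Higgs bundles.
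\end{abstract}

\maketitle

\section{Introduction}
Fix a smooth connected projective curve $C$ over $\C$, of genus $g\geq 2$ and with canonical bundle $K$, and a connected reductive group $G$ with center $Z$. Each topological type $\eta\in\pi_1(G)$ determines:
\begin{itemize}
\item the stack $\Bun_\eta$ of principal $G$-bundles of type $\eta$ on $C$;
\item the stack $\cM_\eta$ of semistable $G$-Higgs bundles of type $\eta$, with its morphism $p:\cM_\eta\to M_\eta$ to the moduli space.
\end{itemize}
Choose any splitting $Z=Z^\circ\times F$, so that $F\cong\pi_0(Z)$. The group $\Gamma=H^1(C,F)\cong F^{2g}$ of isomorphism classes of $F$-bundles acts on $G$-bundles and on $G$-Higgs bundles by twisting.

\subsection{Kirwan Map and Variant Cohomology}
All cohomology has rational coefficients. Forgetting the Higgs field gives the {\em Kirwan map}
\[
\kappa_\eta: H^*(\Bun_\eta)\longrightarrow H^*(\cM_\eta).
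\]
Its image is fixed by $\Gamma$ (Lemma \ref{invariance}). Surjectivity is therefore obstructed by the {\em variant part} of $H^*(\cM_\eta)$, where the variant part of a representation $E$ of $\Gamma$ means $E/E^\Gamma$.

\subsection{Main Theorem}
Let $\nu$ be a cocharacter of a maximal torus of $G$ that pairs to $2$ with every simple root, for instance the sum of the positive coroots. Let $P_0$ be the $G$-bundle induced along $\nu$ from a square root of $K\inv$, and let $\eta_0$ be its type. The bundle of \cite[Definition~7.1]{CNS} has this form. Two choices of $\nu$ differ by a cocharacter of $Z^\circ$, so the coset $\eta_0+\pi_1(Z^\circ)\subseteq\pi_1(G)$ is independent of the choices. Our aim is a new proof of the following theorem of Cliff, Nevins and Shen.

\begin{thm}[{\cite[Theorem~1.1]{CNS}}]\label{main}
Suppose that $Z$ is disconnected and that $\eta\in\eta_0+\pi_1(Z^\circ)$.
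\begin{enumerate}
\item The representation $\Q[\Gamma]/\Q$ embeds in the variant parts of $H^*(\cM_\eta)$ and of $H^*(M_\eta)$.
\item It also embeds in the variant parts of $IH^*(\cM_\eta)$ and of $IH^*(M_\eta)$.
\item The map $\kappa_\eta$ is not surjective.
\item The image of $\kappa_\eta$ does not contain $p^*H^*(M_\eta)$.
\end{enumerate}
\end{thm}

We show that a single class is responsible for all four assertions.

\begin{thm}\label{one class}
For every $\eta\in\eta_0+\pi_1(Z^\circ)$ there are an integer $d$ and a class $\alpha\in H^{2d}(M_\eta)$ whose translates $\gamma^*\alpha$, $\gamma\in\Gamma$, are linearly independent, and remain so under the natural maps to $H^{2d}(\cM_\eta)$, $IH^{2d}(M_\eta)$ and $IH^{2d}(\cM_\eta)$.
\end{thm}

The use of $\Gamma$ to detect classes outside the image of the Kirwan map goes back to Hitchin's calculation in rank two \cite{Hitchin}. See \cite{HT} for higher rank and \cite{DWWW} for the stack of semistable $SL_2$-Higgs bundles. We know of no proof for general $G$ other than that of \cite{CNS}.

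\subsection{Strategy of Proof}
The space $M_\eta$ has the same homology as its nilpotent cone $N$, which is projective. The irreducible components of $N$ thus have independent classes in $H_*(M_\eta)$, and we look for a component $X$ with trivial stabilizer in $\Gamma$. Any component through a Higgs bundle with everywhere regular nilpotent Higgs field will do. For $SL_2$ the reason is that the kernel of such a Higgs field is a square root of $K\inv$: it cannot move in a family, and it changes under every nontrivial twist. Section \ref{sec:regular} makes the same argument for any $G$.

To pass to the stack, we cover $X$ by a smooth projective variety $Y$ that maps to $\cM_\eta$. A class with nonzero integral over $X$ has nonzero pullback to $Y$. It therefore survives on $\cM_\eta$, and since $Y$ is smooth it survives in intersection cohomology too. These two general facts are proved in Section \ref{sec:lifting}.

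The proof in \cite{CNS} develops $\C^*$-localization for the cohomology and the intersection cohomology of Artin stacks. It then identifies a part of the fixed locus with the stack of $Z$-bundles, using regular centralizers and deformation theory, and concludes with a spectral sequence. We need none of these steps, nor any smooth point of the moduli space. We use instead the properness of the Hitchin map, some standard invariant theory, and, for assertion (2) only, the decomposition theorem. Our argument also gives assertion (4) directly. That assertion is not a formal consequence of localization: the inclusion of a finite fixed locus in a connected variety, for example, kills all variant cohomology.

Several ingredients are borrowed. The regular nilpotent Higgs field on $P_0$ is Hitchin's \cite[Section~5]{Hitchin2}. The idea of applying it to this problem, and the argument for its stability, are from \cite{CNS}. Borel reductions are the usual tool for studying the nilpotent cone \cite{Ginzburg}, and Lemma \ref{retraction} is well known (see \cite{FGN}). Proposition \ref{lifting} is proved by the shifting trick of \cite{GS}. Related statements are obtained by blowing up in \cite{Kirwan, Woolf, ER}, and for tori by a generic character in \cite{DI}. Lemma \ref{IH} is a special case of the main theorem of \cite{BBFGK}, and we follow Weber's proof \cite{Weber}. Since these proofs are short, we include them.

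\section{Conventions and Basics of $G$-Higgs Bundles}
\subsection{Notation}
Fix a maximal torus and a Borel subgroup $T\subset B\subset G$. Let $\mathfrak{n}\subset\mathfrak{b}\subset\fg$ be the Lie algebras of the unipotent radical of $B$, of $B$, and of $G$. For a principal bundle $P$ and a representation $E$ of its structure group, $P(E)$ is the associated vector bundle.

A {\em Higgs bundle} is a $G$-bundle $P$ on $C$ with a section $\theta$ of $P(\fg)\otimes K$. It is {\em stable} if $\deg P_Q(\fg/\mathfrak{q})>0$ for every reduction $P_Q$ to a proper parabolic subgroup $Q$ such that $\theta$ lies in $P_Q(\mathfrak{q})\otimes K$. It is {\em semistable} if the same holds with $\geq$. Twisting $P$ by a $Z$-bundle changes neither $P(\fg)$ nor $P/Q$, so it preserves both conditions. From now on we fix $\eta$ and write $\cM=\cM_\eta$ and $M=M_\eta$.

\subsection{Basics on $\cM$ and $M$}
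We take the following standard facts as known.

\begin{fact}\label{basics}
\mbox{}
\begin{enumerate}
\item Semistable Higgs bundles of type $\eta$, with $P$ trivialized at a fixed point of $C$, are parametrized by a quasi-projective $G$-scheme $R$ on which $Z$ acts trivially. We have $\cM=[R/G]$, the scheme $M$ is quasi-projective, and $q:R\to M$ is a good quotient. See \cite[Section~9]{Simpson}, and in this generality \cite[Section~2.8]{Schmitt} and \cite[Proposition~5.4]{FH}.
\item The orbit in $R$ of a stable Higgs bundle is closed, and its stabilizer is finite modulo $Z$. It is therefore the only orbit in its fiber of $q$. See \cite[Section~2.8]{Schmitt} and \cite[Section~3]{GO}.
\item The Hitchin map $h=(h_i):M\to\bigoplus_i H^0(C,K^{d_i})$ is proper \cite{Faltings}, \cite[Section~2.8]{Schmitt}. Here the $h_i$ are obtained by evaluating on $\theta$ homogeneous generators of $\C[\fg]^G$, of degrees $d_i\geq 1$.
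\item The ring $H^*(\Bun_\eta)$ is generated by the K\"unneth components of the characteristic classes of the universal bundle on $C\times\Bun_\eta$ \cite{AB, HS}.
\end{enumerate}
\end{fact}

The {\em nilpotent cone} $N=h\inv(0)$ is projective by (1) and (3). A semistable Higgs bundle maps to $N$ exactly when it is {\em nilpotent}, meaning that $\theta$ is nilpotent at every point of $C$.

\begin{lemma}\label{retraction}
The restriction map $H^*(M)\to H^*(N)$ is an isomorphism.
\end{lemma}
\begin{proof}
Choose norms on the spaces $H^0(C,K^{d_i})$ and put $\rho=\sum_i\|h_i\|^{1/d_i}$. This is a proper continuous function on $M$, and scaling the Higgs field by $t>0$ multiplies it by $t$. For $\epsilon>0$, scaling by $\min(1,\epsilon/\rho)$ is thus a deformation retraction of $M$ onto the compact set $\{\rho\leq\epsilon\}$. These sets have intersection $N$, so $H^*(N)=\varinjlim_\epsilon H^*(\{\rho\leq\epsilon\})=H^*(M)$ by continuity of \v{C}ech cohomology.
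\end{proof}

\subsection{The Action of $\Gamma$}
\begin{lemma}\label{invariance}
The group $\Gamma$ preserves topological types and acts trivially on $H^*(\Bun_\eta)$.
\end{lemma}
\begin{proof}
Twisting a family of $G$-bundles by an $F$-bundle does not change the induced family of $G/F$-bundles. Since $G\to G/F$ is a finite covering of connected groups, $\pi_1(G)\to\pi_1(G/F)$ is injective and $H^*(B(G/F))\to H^*(BG)$ is an isomorphism. Twisting therefore changes neither the type nor the rational characteristic classes of the universal bundle. Now apply Fact \ref{basics}(4).
\end{proof}

Trivializing $F$-bundles at the base point gives an action of $\Gamma$ on $R$ that commutes with $G$. Hence the three natural maps in Theorem \ref{one class} are $\Gamma$-equivariant.

\section{Projective Varieties Mapping to Quotient Stacks}\label{sec:lifting}
This section does not involve Higgs bundles.

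\subsection{Lifting from the Quotient to the Stack}
\begin{prop}\label{lifting}
Let a connected reductive group $H$ act on a scheme $W$ of finite type, with good quotient $q:W\to X$. Assume that $X$ is an irreducible projective variety and that some closed orbit in $W$ has finite stabilizer. Then there are a smooth irreducible projective variety $Y$ and a morphism $Y\to[W/H]$ such that the composite $Y\to X$ is surjective and generically finite.
\end{prop}
\begin{proof}
In this proof $T\subset B$ denote a maximal torus and a Borel subgroup of $H$. Only finitely many subtori of $T$ occur as the identity component $T_w^\circ$ of the stabilizer of a point $w\in W$. Indeed, $W$ is covered by finitely many invariant affine open sets, each embeds in a representation, and the stabilizer in $T$ of a vector depends only on which weights occur in it. We can therefore choose a character $\lambda$ of $T$ such that $L=H\times_B\C_\lambda$ is ample on $H/B$ and $\lambda$ is nontrivial on every nontrivial $T_w^\circ$.

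Let $V\subseteq W\times H/B$ be the semistable locus for $L$ relative to $X$. Thus $v\in V$ if some invariant section of a positive power of $L$, defined on $q\inv(U)\times H/B$ for an affine open $U\subseteq X$, is nonzero at $v$. By geometric invariant theory \cite{MFK}, $V$ has a good quotient $X'$ that is projective over $X$.

{\em Every point of $V$ is stable.} Suppose that the orbit of $v$ is closed in $V$. It is then affine, so the stabilizer $H_v$ is reductive. If $H_v$ is infinite, it contains a nontrivial torus. After translating $v$, we may assume that $v=(w,B/B)$ and that this torus lies in $T$. Then $T_w^\circ$ is nontrivial, fixes $v$, and acts nontrivially on the fiber at $v$ of every positive power of $L$. All invariant sections thus vanish at $v$, a contradiction. So closed orbits in $V$ have dimension $\dim H$. As every orbit closure contains a closed orbit, all orbits in $V$ are closed and have finite stabilizers. Consequently $[V/H]$ is a separated Deligne--Mumford stack with coarse space $X'$.

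{\em The map $X'\to X$ is surjective.} Let $w\in W$ have closed orbit and finite stabilizer $H_w$. The product of the $H_w$-translates of a nonzero section of $L$ on $H/B$ is a nonzero $H_w$-invariant section of a power of $L$. It corresponds to a nonzero $H$-invariant section on $Hw\times H/B$. Since $Hw$ is closed and $H$ is reductive, this extends to an invariant section on $q\inv(U)\times H/B$, for any affine neighborhood $U$ of $q(w)$. Hence $q(w)$ is in the image of $X'$. Such points $q(w)$ form an open subset of $X$, nonempty by hypothesis, and the image of $X'$ is closed.

A separated Deligne--Mumford stack of finite type over $\C$ admits a finite surjective morphism from a scheme \cite[Proposition~2.6]{Vistoli}. Choose one, $Y_1\to[V/H]$. Then $Y_1$ is finite and surjective over $X'$, so it is projective and maps onto $X$. Take for $Y$ a resolution of the closure of a closed point of the generic fiber of $Y_1\to X$.
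\end{proof}

\subsection{Passing to Intersection Cohomology}
We normalize intersection complexes to equal $\Q$, in degree $0$, on the smooth locus. The intersection cohomology of a scheme is the sum of those of its reduced irreducible components.

\begin{lemma}[\cite{BBFGK, Weber}]\label{IH}
Let $\cX$ be a quasi-projective scheme, or the quotient stack of one by a linearized action of a reductive group. Let $f:Y\to\cX$ be a morphism from a smooth irreducible variety. If $\beta\in H^k(\cX)$ maps to zero in $IH^k(\cX)$, then $f^*\beta=0$.
\end{lemma}
\begin{proof}
For a quotient stack, $H^k$ and $IH^k$ are computed on a scheme that is open in a vector bundle over $\cX$, with complement of large codimension in each fiber. The corresponding open set in the pullback bundle over $Y$ is smooth and has the same $H^k$ as $Y$. So we may assume that $\cX$ is a scheme. Replacing it by a component containing $f(Y)$, we may assume that it is an irreducible variety.

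Let $\pi:\widetilde{\cX}\to\cX$ be a resolution. By the decomposition theorem \cite[6.2.5]{BBD}, $IC_{\cX}$ is a direct summand of $R\pi_*\Q$. The composite $\Q\to IC_{\cX}\to R\pi_*\Q$ is generically nonzero and lies in $\Hom(\Q,R\pi_*\Q)=H^0(\widetilde{\cX})=\Q$, so it is a nonzero multiple of the adjunction map. Hence $\pi^*\beta=0$. Now let $Y'$ be a resolution of an irreducible closed subvariety of $Y\times_{\cX}\widetilde{\cX}$ that is surjective and generically finite over $Y$. Then $f^*\beta$ pulls back to zero on $Y'$. Since $Y$ is smooth and $Y'\to Y$ is proper of nonzero degree, $H^*(Y)\to H^*(Y')$ is injective by the projection formula.
\end{proof}

\section{Regular Nilpotent Higgs Bundles}\label{sec:regular}
We recall three facts from \cite[Section~5]{Kostant}. The regular nilpotent elements of $\fg$ form a single orbit, which is open in the variety of nilpotent elements. Each of them lies in exactly one Borel subalgebra. An element of $\mathfrak{n}$ is regular if and only if its components along all the simple roots are nonzero.

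Call a Higgs bundle $(P,\theta)$ {\em regular nilpotent} if $\theta$ is regular nilpotent at every point of $C$. The Borel subalgebras containing the values of $\theta$ then define a reduction $P_B$ of $P$, with $\theta$ in $P_B(\mathfrak{n})\otimes K$. This works in families over a reduced base, since the equivariant map from the regular nilpotent orbit to $G/B$ is a morphism. For a character $\chi$ of $T$ put $L_\chi=P_B(\C_\chi)$. The component of $\theta$ along a simple root $a$, taken in $\mathfrak{n}/[\mathfrak{n},\mathfrak{n}]$, is a nowhere vanishing section of $L_a\otimes K$. Thus
\begin{equation}\label{simple roots}
L_a\cong K\inv\quad\text{for every simple root $a$.}
\end{equation}

\begin{lemma}\label{stable}
A regular nilpotent Higgs bundle is stable.
\end{lemma}
\begin{proof}
Let $P_Q$ be a reduction to a proper parabolic subgroup $Q\supseteq B$, with $\theta$ in $P_Q(\mathfrak{q})\otimes K$. Every element of $\mathfrak{q}$ lies in a Borel subalgebra of $\fg$ contained in $\mathfrak{q}$, so uniqueness gives $P_B(\mathfrak{b})\subseteq P_Q(\mathfrak{q})$. Hence $P_Q$ is induced from $P_B$. The weights of $\fg/\mathfrak{q}$ are negative roots, so by \eqref{simple roots} the determinant of $P_Q(\fg/\mathfrak{q})$ is a positive power of $K$. Its degree is positive because $g\geq 2$.
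\end{proof}

\begin{lemma}\label{rigid}
Consider a family of nilpotent Higgs bundles parametrized by an irreducible variety $S$. If its members include a regular nilpotent Higgs bundle $x$ and the twist $\gamma\cdot x$, where $\gamma\in\Gamma$, then $\gamma=1$.
\end{lemma}
\begin{proof}
As $C$ is proper, the regular nilpotent members form an open, hence connected, subset of $S$. Replace $S$ by this subset. Let $\chi$ be a character of $T/Z^\circ$ and put $n=|F|$. Then $\chi^n$ is trivial on $Z$, so it lies in the root lattice. By \eqref{simple roots}, $L_\chi^{n}$ is the same power of $K$ for all members of the family. A line bundle on $C$ has only finitely many $n$th roots, so the morphism $S\to\Pic(C)$ defined by $L_\chi$ is constant.

On the other hand, twisting by $\gamma$ tensors $L_\chi$ with $\chi(\gamma)\in H^1(C,\mu_n)=\Pic(C)[n]$. So $\chi(\gamma)$ is trivial. Since $F$ embeds in $T/Z^\circ$, every character of $F$ is the restriction of some $\chi$. Thus $\gamma\in\Hom(\pi_1(C),F)$ is killed by every character of $F$, and is trivial.
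\end{proof}

\section{Construction of the Class and Proof of Theorem \ref{main}}
\subsection{Proof of Theorem \ref{one class}}
Let $e\in\mathfrak{n}$ be a sum of nonzero root vectors, one for each simple root. The cocharacter $\nu$ acts on $\C e$ with weight $2$, so $\C e$ defines a subbundle $K\inv\subset P_0(\fg)$. This inclusion is a regular nilpotent Higgs field on $P_0$. Twisting by a $Z^\circ$-bundle of type $\eta-\eta_0$ gives a regular nilpotent Higgs bundle $x$ of type $\eta$, which is stable by Lemma \ref{stable}. Let $X$ be an irreducible component of $N$ containing $p(x)$, and put $d=\dim X$.

Let $H=[G,G]$. Since $G=ZH$ and $Z$ acts trivially on $R$, the map $W=q\inv(X)\to X$ is a good quotient by $H$. By Fact \ref{basics}(2), $x$ gives a closed $H$-orbit in $W$ with finite stabilizer. Proposition \ref{lifting} provides a smooth irreducible projective variety $Y$ and a morphism
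\[
f:Y\longrightarrow[W/H]\longrightarrow[R/G]=\cM
\]
such that $p\circ f$ maps $Y$ onto $X$ with some finite degree $m>0$. In particular $f$ is a family of nilpotent Higgs bundles.

Suppose that $\gamma X=X$. Then $p(x)$ and $p(\gamma\cdot x)$ both lie in $p(f(Y))$. By Fact \ref{basics}(2), the stable Higgs bundles $x$ and $\gamma\cdot x$ are themselves members of the family, so $\gamma=1$ by Lemma \ref{rigid}. The $\gamma X$, $\gamma\in\Gamma$, are therefore distinct irreducible components of $N$.

Their fundamental classes are linearly independent in $H_{2d}(N)$, as one sees by restricting to the Borel--Moore homology of a smooth open subset of one component that misses all the other components. By Lemma \ref{retraction} there is thus a class $\alpha\in H^{2d}(M)$ with
\[
\int_X\alpha=1,\qquad \int_{\gamma X}\alpha=0\quad\text{for $\gamma\neq 1$.}
\]

Let $\beta=\sum_\gamma c_\gamma\,\gamma^*\alpha$ with $c_\gamma\in\Q$, and suppose that $c_\delta\neq 0$. For the twisted family $f_\delta=\delta\inv\circ f:Y\to\cM$ we find
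\begin{equation}\label{pairing}
\int_Y f_\delta^*\,p^*\beta \;=\; m\int_{\delta\inv X}\beta \;=\; m\sum_\gamma c_\gamma\int_{\gamma\delta\inv X}\alpha\;=\;m\,c_\delta\;\neq\;0.
\end{equation}
Hence $\beta\neq0$ and $p^*\beta\neq 0$. Lemma \ref{IH}, applied to $p\circ f_\delta$ and to $f_\delta$, shows that the images of $\beta$ in $IH^{2d}(M)$ and in $IH^{2d}(\cM)$ are nonzero as well.
\hfill\qedsymbol

\subsection{Proof of Theorem \ref{main}}
Let $E$ be any of $H^*(M)$, $H^*(\cM)$, $IH^*(M)$, $IH^*(\cM)$. By Theorem \ref{one class}, the translates of $\alpha$ span a copy of $\Q[\Gamma]$ in $E$. It meets $E^\Gamma$ in its invariant line, so $\Q[\Gamma]/\Q$ embeds in $E/E^\Gamma$. This proves (1) and (2).

Since $Z$ is disconnected, $\Gamma$ is nontrivial, and so $p^*\alpha$ is not $\Gamma$-invariant. The map $\kappa_\eta$ is equivariant, so by Lemma \ref{invariance} its image does not contain $p^*\alpha$. This proves (3) and (4).
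\hfill\qedsymbol

\begin{remark}
The purity statement of \cite[Remark~1.2]{CNS} also follows from \eqref{pairing}. Pullback to the smooth projective variety $Y$ kills $W_{2d-1}H^{2d}$, so our copy of $\Q[\Gamma]$ injects into $H^{2d}/W_{2d-1}$ for both $M$ and $\cM$. It lies in $W_{2d}$ because $H^*(M)=H^*(N)$ and $N$ is projective. Hence it appears in $\operatorname{Gr}^W_{2d}H^{2d}$ of both.
\end{remark}

\end{document}
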